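\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\theoremstyle{definition}
\newtheorem{Example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Csum}{C_{\mathrm{sum}}}
\newcommand{\Rcc}{R_{\mathrm{cc}}}
\allowdisplaybreaks

\begin{document}

\title{An Exact Sum Capacity Formula for the Symmetric Gaussian Many-to-One Interference Channel with an Absolute SNR Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.5in}

\begin{abstract}
We study the Gaussian many-to-one interference channel in which $K\geq 2$ users of power $P$ disturb one user of power $P_0$ through a common cross gain $a$. Its sum capacity was known for noisy interference, $a^2\leq 1/K$, and for very strong interference, $a^2\geq (1+P_0)(1+1/P)$. Between these regimes it was known only approximately. In the first part of the paper, we show that treating interference as noise is optimal for all $a^2\leq 1$ when $P\geq 3$. In the second part, we consider coset codes with a common parity-check matrix. We prove that they achieve the sum capacity
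\[
\frac K2\log(1+P)+\min\Big\{\frac12\log(1+P_0),\ \frac12\log\frac{1+P_0+Ka^2P}{K(1+P)}\Big\}
\]
when $P\geq 6$ and $a^2\geq 1+2(1-1/K)(P+1)/P^2$. The thresholds on $P$ do not depend on the number of users, the cross gain, or $P_0$. For $P\geq 6$, this settles the problem except on an interval of values of $a^2$ of length less than $7/(3P)$. On that interval our bounds differ by less than $1/(2P)$ nats in total. The converse applies to arbitrary codes. It combines a Fisher information inequality for summands that share their noise with an average over $K$ auxiliary receivers.
\end{abstract}

\section{Introduction}

Interference from several transmitters at one receiver is a basic feature of wireless networks. The many-to-one interference channel isolates this feature. It consists of $K+1$ transmitter-receiver pairs. Receivers $1,\ldots,K$ hear only their own transmitters, while receiver $0$ hears its own transmitter together with the sum of all the others. The objective is to find the largest total rate of reliable communication. Each interferer needs a large codebook to serve its own receiver. On the other hand, receiver $0$ needs the sum of these codebooks to be small. The main difficulty is to determine how small this sum can be.

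Bresler, Parekh and Tse \cite{BPT} found the capacity region of the Gaussian many-to-one channel to within a gap that depends only on $K$. They also showed that lattice codes can outperform Gaussian random codes on this channel, because lattice codewords add up to a lattice point. Exact results have been harder to obtain. Treating interference as noise (TIN) achieves the sum capacity if the squared cross gains add up to at most one \cite{AV,CJ}. Decoding some of the interferers is optimal under the conditions found in \cite{PBC,GCB}. For symmetric channels with very strong interference, Zhu and Gastpar \cite{ZG} showed that lattice codes give every user its interference-free capacity. An earlier result of this kind for the fully connected channel is in \cite{SJVJ}. In these last two results, the converse is the point-to-point bound. To our knowledge, no converse has matched a structured code on the many-to-one channel in a regime where the interference causes a loss of rate.

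In this paper, we give such a converse for the symmetric channel. In the first part, we consider weak interference. The \emph{deficit} of a code is the amount by which its mutual information falls short of the Gaussian capacity. We show that, above a fixed signal-to-noise ratio (SNR), the deficit of a sum of independent codewords is at most the sum of their deficits. This extends the optimality of TIN from $a^2\leq 1/K$ to $a^2\leq 1$ for every $P\geq 3$ (Theorem \ref{thm:weak}).

In the second part, we consider strong interference. When the interferers use cosets of one linear code, the entropy of their sum exceeds the rate of one user by at most $\frac12\log K$ per channel use. We prove that no choice of codes can reduce the entropy of the sum by more than the total rate that the interferers give up. This determines the sum capacity for $P\geq 6$ and for all cross gains above a value close to one (Theorem \ref{thm:strong}). The proof compares receiver $0$ with $K$ auxiliary receivers whose gains are slightly perturbed. The inequality of the first part applies to each of them, and the perturbations cancel when the receivers are averaged.

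Our results leave a short interval of gains just above $a=1$, where we obtain the sum capacity only to within $1/(2P)$ nats (Corollary \ref{cor:gap}). We do not determine the sum capacity at low SNR or for unequal cross gains.

Section \ref{sec:notation} sets up the notation. Section \ref{sec:prelim} states the problem and the known results. Section \ref{sec:weak} treats weak interference. Section \ref{sec:linear} analyzes the coset coding scheme, and Section \ref{sec:strong} proves its optimality. Section \ref{sec:conclusion} contains concluding remarks. Two proofs are deferred to the appendix.

\section{Definitions and Notation}
\label{sec:notation}

Logarithms are natural, and $\C(x)=\frac12\log(1+x)$. The set $\{1,\ldots,K\}$ is written $[1,K]$, and $|\cdot|$ is the Euclidean norm. The symbols $Z,Z',Z_0,Z_1,\ldots$ denote standard Gaussian variables or vectors of the appropriate dimension. They are independent of each other and of all inputs.

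\begin{Definition}
Let $U$ be a bounded random vector in $\R^n$, and let $\Omega$ be side information. The pair $(U,\Omega)$ is \emph{$p$-admissible} if $\E[U|\Omega]=0$ and $\E|U|^2\leq np$. Its \emph{deficit} is
\[
d(U|\Omega;p)=n\C(p)-I(U;U+Z\,|\,\Omega).
\]
When $\Omega$ is constant, we call $U$ itself $p$-admissible and write $d(U;p)$.
\end{Definition}

Let $\mathbf X=(X_1,\ldots,X_K)$ be a tuple of random vectors in $\R^n$. For a real matrix $A$ with $K$ columns, $A\mathbf X$ is the tuple whose $i$th entry is $\sum_jA_{ij}X_j$.

\begin{Definition}
The \emph{precision form} of the observation $A\mathbf X+Z$ is the quadratic form $Q(x)=|Ax|^2$ on $\R^K$. We write $F(Q)=I(\mathbf X;A\mathbf X+Z)$.
\end{Definition}

The value $F(Q)$ depends on $A$ only through $Q$. Indeed, $A^{\mathsf T}(A\mathbf X+Z)$ is a sufficient statistic, and its conditional law depends only on $A^{\mathsf T}A$. In particular, two independent observations of a vector at SNRs $g_1$ and $g_2$ are equivalent to one observation at SNR $g_1+g_2$.

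\begin{Definition}
Let $\pi$ be a prime, let $\mathsf H$ be an $r\times \ell$ matrix over $\mathbb F_\pi$, and let $t\in\mathbb F_\pi^r$. The \emph{coset code} with parity-check matrix $\mathsf H$ and syndrome $t$ is $\{u\in\mathbb F_\pi^\ell:\mathsf Hu=t\}$.
\end{Definition}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Problem Statement}

Fix $K\geq2$, $a\geq 0$ and $P,P_0>0$. The symmetric Gaussian many-to-one channel is the real memoryless channel
\[
Y_0=X_0+a\sum_{j=1}^KX_j+Z_0,\qquad Y_j=X_j+Z_j,\quad j\in[1,K].
\]

\begin{Definition}
A code of length $n$ has one encoder and one decoder for each user $j\in\{0,\ldots,K\}$. The messages are independent and uniform, and message $j$ takes $\lceil e^{nR_j}\rceil$ values. Every codeword of user $0$ has squared norm at most $nP_0$, and every codeword of the other users has squared norm at most $nP$. The tuple $(R_0,\ldots,R_K)$ is \emph{achievable} if there are such codes whose average error probability tends to zero as $n\to\infty$. The sum capacity $\Csum$ is the supremum of $\sum_{j=0}^KR_j$ over achievable tuples.
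\end{Definition}

Throughout, $S=X_1+\cdots+X_K$ denotes the sum of the interfering inputs.

\subsection{Prior Works}

We first state the two known exact results in our notation.

\begin{Theorem}[Noisy interference \cite{AV,CJ}]
If $Ka^2\leq 1$, then
\[
\Csum=K\C(P)+\C\Big(\frac{P_0}{1+Ka^2P}\Big).
\]
\end{Theorem}

Under this condition, $aS+Z_0$ is a degraded version of $(Y_1,\ldots,Y_K)$. Each interferer is in effect assigned its own portion of the noise at receiver $0$, which is why the admissible gain shrinks with $K$.

\begin{Theorem}[Very strong interference \cite{ZG}]
If $a^2\geq(1+P_0)(1+1/P)$, then $\Csum=K\C(P)+\C(P_0)$.
\end{Theorem}

For $P\geq 3$, we know of no exact result for the symmetric channel between these two regimes; see \cite{GCB} for an account of the solved cases.

We use two general results as tools. The first is the standard TIN inner bound with coded time sharing \cite[Chapters 3 and 6]{EK}, applied to blocks of $\ell$ channel uses.

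\begin{Lemma}
\label{lem:multi}
Let $T$ take finitely many values, and let $X_0,\ldots,X_K\in\R^\ell$ be conditionally independent given $T$. Suppose that $\E|X_0|^2\leq \ell P_0$ and $\E|X_j|^2\leq \ell P$ for $j\in[1,K]$. Then $\Csum\geq\frac1\ell\sum_{j=0}^KI(X_j;Y_j|T)$.
\end{Lemma}

\begin{Lemma}[Payar\'o and Palomar \cite{PP}]
\label{lem:concave}
Let $W$ be a finitely supported random vector in $\R^M$, whose coordinates may be dependent. Then the function
\[
\lambda\mapsto I\big(W;\mathrm{diag}(\sqrt{\lambda_1},\ldots,\sqrt{\lambda_M})\,W+Z\big)
\]
is concave on $[0,\infty)^M$.
\end{Lemma}

The Hessian of this function is $-\frac12\E[\Phi\circ\Phi]$, where $\Phi$ is the conditional covariance of $W$ given the output and $\circ$ is the entrywise product.

\section{Optimality of Unstructured Codes for Weak Interference}
\label{sec:weak}

\subsection{Main Results}

\begin{Theorem}
\label{thm:weak}
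Let $K\geq2$, $P_0>0$, $P\geq3$ and $a^2\leq 1$. Then
\[
\Csum=K\C(P)+\C\Big(\frac{P_0}{1+Ka^2P}\Big).
\]
\end{Theorem}

Both converses in this paper follow from a lower bound on the information that receiver $0$ would obtain about the interference. The following definition gives the form of the bound.

\begin{Definition}
\label{def:floor}
A number $G$ is an \emph{interference floor} at gain $a$ if
\[
I(S;aS+Z)\geq nG-\sum_{j=1}^K\delta_j,\qquad \delta_j=d(X_j;P),
\]
for every $n$ and all independent, finitely supported, $P$-admissible $X_1,\ldots,X_K\in\R^n$.
\end{Definition}

By data processing, a floor at gain $a$ is also a floor at every larger gain.

\begin{Lemma}
\label{lem:fano}
If $G$ is an interference floor at gain $a$, then
\[
\Csum\leq K\C(P)+\min\big\{\C(P_0),\ \C(P_0+Ka^2P)-G\big\}.
\]
\end{Lemma}

\begin{proof}
Let $X_0,\ldots,X_K$ be the codewords of a reliable code of length $n$. Subtracting their means changes no mutual information and does not increase their second moments, so we assume that they are centered. Fano's inequality gives $nR_j\leq I(X_j;Y_j)+o(n)$. For $j\in[1,K]$ we have $I(X_j;Y_j)=n\C(P)-\delta_j$. The inputs are independent, so $\E|Y_0|^2\leq n(1+P_0+Ka^2P)$. Therefore
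\[
I(X_0;Y_0)=h(Y_0)-h(aS+Z_0)\leq n\C(P_0+Ka^2P)-I(S;aS+Z).
\]
When we add these relations and apply Definition \ref{def:floor}, the deficits cancel. This gives the second term of the minimum. The first term is the point-to-point bound.
\end{proof}

\subsection{The Deficit of a Sum}

\begin{Lemma}
\label{lem:mono}
If $(U,\Omega)$ is $p$-admissible, then $d(\sqrt g\,U|\Omega;gp)$ is nonnegative and nondecreasing in $g\geq 0$.
\end{Lemma}

\begin{proof}
See Appendix \ref{ap:mono}.
\end{proof}

The next lemma is the main analytic step. The side information and the case $\theta=1$ are needed in Section \ref{sec:strong}.

\begin{Lemma}[Subadditivity of the deficit]
\label{lem:sub}
Let $K\geq 2$, $p\geq3$ and $\theta\in\{0,1\}$. Put $p_1=p$ and $p_2=\cdots=p_K=p+\theta$. Let the pairs $(U_j,\Omega_j)$, $j\in[1,K]$, be independent, with the $j$th pair $p_j$-admissible, and let $\Omega=(\Omega_1,\ldots,\Omega_K)$. Then
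\[
d\Big(\sum_{j=1}^KU_j\,\Big|\,\Omega;\ \sum_{j=1}^Kp_j\Big)\leq\sum_{j=1}^Kd(U_j|\Omega_j;p_j).
\]
\end{Lemma}

\begin{proof}
See Appendix \ref{ap:sub}.
\end{proof}

\begin{Remark}
The entropy power inequality controls the sum after noise of variance $K$ has been added, one unit for each summand. In Lemma \ref{lem:sub}, a single unit of noise serves all the summands. The proof uses the projection of score functions due to Stam \cite{Stam} and Blachman \cite{Blachman}. As in the work of Madiman and Barron \cite{MB}, the scores belong to overlapping partial sums. Here the overlap is a common Gaussian term whose variance changes along the heat flow.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Gaussian inputs in Lemma \ref{lem:multi} achieve the stated rate. For the converse, Lemma \ref{lem:mono} and Lemma \ref{lem:sub} with $\theta=0$ give
\[
d(aS;Ka^2P)\leq d(S;KP)\leq\sum_{j=1}^K\delta_j.
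\]
Hence $\C(Ka^2P)$ is an interference floor at gain $a$. Lemma \ref{lem:fano} completes the proof, since $\C(P_0+Ka^2P)-\C(Ka^2P)=\C(P_0/(1+Ka^2P))$.
\end{proof}

\section{Gains Due to Coset Codes}
\label{sec:linear}

\begin{Definition}
Define
\[
a_*^2=1+\frac{K-1}{KP},
\]
so that $1+KPa_*^2=K(1+P)$. The \emph{coset coding rate} is
\[
\Rcc=K\C(P)+\min\Big\{\C(P_0),\ \C(P_0+Ka^2P)-\C\big(KP\min\{a^2,a_*^2\}\big)\Big\}.
\]
\end{Definition}

For $a\leq a_*$, this is the rate of TIN with Gaussian inputs at full power. For $a>a_*$, it is strictly larger.

\begin{Example}
\label{ex:one}
Let $K=2$, $P=P_0=15$ and $a=2$. The theorems of Section \ref{sec:prelim} cover $a^2\leq 1/2$ and $a^2\geq 256/15$, so neither applies. TIN with Gaussian inputs at full power gives about $4.08$ bits. If receiver $0$ decodes all three messages, the sum rate is less than $3.55$ bits. The coset coding rate is $4+\frac12\log_2\frac{17}4\approx5.04$ bits. Theorem \ref{thm:strong} shows that this is the sum capacity.
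\end{Example}

\begin{Theorem}
\label{thm:ach}
For all values of the parameters, $\Csum\geq \Rcc$.
\end{Theorem}

The ingredients of the scheme are known. The common parity-check matrix is due to K\"orner and Marton \cite{KM}. The rate $\frac12\log(1/K+\mathrm{SNR})$ for decoding a sum comes from lattice coding and compute-and-forward \cite{WNPS,NG}, and user $0$ applies rate splitting \cite{RU}. We include a proof because the exact constants matter.

\begin{proof}
We may assume that $a>a_*$. Put
\[
v=\frac P{1+P},\qquad P_b=\min\Big\{P_0,\ \frac{a^2}{a_*^2}-1\Big\}.
\]

\noindent\textbf{Codebook Generation:} Fix $\epsilon>0$. By finely quantizing a truncated Gaussian variable, we find $\eta>0$ and a symmetric, finitely supported variable $X$ on $\eta\mathbb Z$ such that
\[
\E X^2\leq P,\qquad H(X)+\log\eta\geq\tfrac12\log(2\pi eP)-\epsilon,\qquad \C\Big(\frac{\eta^2}{12v}\Big)\leq\epsilon.
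\]
Choose a prime $\pi_0>2K\max|X|/\eta$, and let $\rho=\frac12\log(2\pi ev)-\log\eta+2\epsilon$. Let $\mathsf H$ be a uniformly random $r\times \ell$ matrix over $\mathbb F_{\pi_0}$, where $r=\lceil \ell\rho/\log \pi_0\rceil$.

\smallskip
\noindent\textbf{Encoding:} Let $X_1,\ldots,X_K\in\R^\ell$ have independent entries distributed as $X$, independently of $\mathsf H$. Let $T_j=\mathsf H(X_j/\eta)\bmod \pi_0$, and take $T=(\mathsf H,T_1,\ldots,T_K)$ in Lemma \ref{lem:multi}. Given $T$, these inputs are independent and lie in cosets of one linear code. User $0$ sends $X_0=X'+X''$. The vectors $X'$ and $X''$ are independent of each other and of everything else, with i.i.d.\ centered Gaussian entries of variances $P_0-P_b$ and $P_b$.

\smallskip
\noindent\textbf{Decoding:} Suppose that a variable $W$ on $\eta\mathbb Z$ can be estimated from $Y$ with mean squared error at most $v$. Adding an independent uniform variable on $[-\eta/2,\eta/2]$ to $W$ and using the maximum entropy bound, we get
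\begin{equation}
\label{eq:grid}
H(W|Y)\leq\tfrac12\log\big(2\pi e(v+\eta^2/12)\big)-\log\eta\leq\rho-\epsilon.
\end{equation}
The linear estimate of an entry of $X_j$ from the corresponding entry of $Y_j$ has error at most $v$. Now let $Y'=aS+X''+Z_0$. Since $a^2/(1+P_b)\geq a_*^2$, the linear estimate of an entry of $S$ from $Y'$ has error at most $KP/(1+KPa_*^2)=v$. Thus \eqref{eq:grid} applies in both cases.

The syndrome of $S/\eta$ is $\sum_jT_j$, so it is a function of $T$. By the choice of $\pi_0$, two distinct values of $X_j/\eta$, or of $S/\eta$, remain distinct modulo $\pi_0$. They have the same syndrome with probability $\pi_0^{-r}\leq e^{-\ell\rho}$. The random binning argument of Slepian and Wolf \cite[Chapter 10]{EK} and Fano's inequality therefore give
\[
H(X_j|Y_j,T)=o(\ell),\qquad H(S|Y',T)=o(\ell).
\]

\noindent\textbf{Rates:} For $j\in[1,K]$,
\[
I(X_j;Y_j|T)\geq \ell H(X)-r\log \pi_0-o(\ell)\geq \ell\big(\C(P)-3\epsilon\big)-o(\ell).
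\]
For user $0$, we have $I(X_0;Y_0|T)=I(X';Y_0|T)+I(X'';Y'|T)$. The vector $X'$ is Gaussian and independent of $T$, so linear estimation gives
\[
I(X';Y_0|T)\geq I(X';Y_0)\geq \ell\,\C\Big(\frac{P_0-P_b}{1+P_b+Ka^2P}\Big).
\]
Also,
\[
I(X'';Y'|T)\geq I(X'';Y'|S,T)-H(S|Y',T)=\ell\C(P_b)-o(\ell).
\]
If $P_b=P_0$, the two rates add up to $\C(P_0)$. Otherwise $a^2/(1+P_b)=a_*^2$, and they add up to $\C(P_0+Ka^2P)-\C(KPa_*^2)$. We apply Lemma \ref{lem:multi} and let $\ell\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{Corollary}
\label{cor:gap}
If $P\geq3$, then for all $K$, $a$ and $P_0$,
\[
0\leq \Csum-\Rcc\leq\frac12\log\frac{K(1+P)}{1+KP}<\frac1{2P}.
\]
\end{Corollary}

\begin{proof}
For $a\leq1$ the difference is zero. The proof of Theorem \ref{thm:weak} shows that $\C(KP)$ is an interference floor at gain $1$, and hence at every $a>1$. By Lemma \ref{lem:fano}, the difference is at most $\C(KPa_*^2)-\C(KP)$.
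\end{proof}

\section{Optimality of Coset Codes for Strong Interference}
\label{sec:strong}

We now remove the gap in Corollary \ref{cor:gap} for all gains above a value close to one.

\begin{Definition}
Define
\[
a_0^2=1+\frac{K-1}{K}\cdot\frac{2(P+1)}{P^2}.
\]
\end{Definition}

\begin{Theorem}
\label{thm:strong}
Let $K\geq2$, $P_0>0$, $P\geq6$ and $a\geq a_0$. Then
\[
\Csum=\Rcc=K\C(P)+\min\Big\{\C(P_0),\ \frac12\log\frac{1+P_0+Ka^2P}{K(1+P)}\Big\}.
\]
\end{Theorem}

Since $a_0>a_*$, this follows from Theorem \ref{thm:ach}, Lemma \ref{lem:fano} and the next inequality.

\begin{Theorem}
\label{thm:floor}
If $P\geq6$, then $\C(P)+\frac12\log K$ is an interference floor at gain $a_0$. That is,
\[
I(S;a_0S+Z)\geq n\C(P)+\frac n2\log K-\sum_{j=1}^K\delta_j.
\]
\end{Theorem}

\begin{Remark}
Polyanskiy and Wu \cite{PW} used the nearly Gaussian output of a capacity-achieving code to find a corner point of the two-user Gaussian interference channel. For a corner point, it is enough that the error term vanish with the deficits. For the sum capacity, the error term must be linear in the deficits with coefficient at most one. Theorem \ref{thm:floor} provides this.
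\end{Remark}

The proof has three stages. In the first, we bound the information at $K$ auxiliary receivers. In the second, we average these receivers. In the third, we remove the part of the averaged observation that is not available at receiver $0$. We fix inputs as in Definition \ref{def:floor} and set
\[
q=1+\frac2P,\qquad \omega=\frac2{P^2},\qquad p=\frac P2 .
\]
These constants satisfy
\begin{equation}
\label{eq:const}
1+\omega P=q,\qquad \frac{qP}2=p+1,\qquad \frac{(q-1)^2}2=\omega,\qquad p\geq3.
\end{equation}

\subsection{Stage 1: The Auxiliary Receivers}

\begin{Definition}
For $k\in[1,K]$, the observation $O_k$ of the $k$th auxiliary receiver consists of
\[
A_k=\frac{X_k+q(S-X_k)}{\sqrt2}+Z,\qquad B=\frac S{\sqrt2}+Z',\qquad \Omega_j=\sqrt\omega\,X_j+Z_j\quad(j\neq k).
\]
\end{Definition}

\begin{Lemma}
\label{lem:aux}
For every $k\in[1,K]$,
\[
I(\mathbf X;O_k)\geq n\C(P)+\frac n2\log K+(K-1)\,n\C(\omega P)-\sum_{j=1}^K\delta_j.
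\]
\end{Lemma}

\begin{proof}
After relabeling, we take $k=1$. Write $\mathbf X'=(X_2,\ldots,X_K)$ and $\Omega=(\Omega_2,\ldots,\Omega_K)$. Given $\mathbf X'$, the observation $O_1$ amounts to two independent observations of $X_1$, each at SNR $\frac12$. Hence $I(X_1;O_1|\mathbf X')=n\C(P)-\delta_1$. We use the chain rule and drop $B$ from the term $I(\mathbf X';O_1)$. This gives
\begin{equation}
\label{eq:chain}
I(\mathbf X;O_1)\geq n\C(P)-\delta_1+\sum_{j=2}^KI(X_j;\Omega_j)+I(\mathbf X';A_1|\Omega).
\end{equation}

Define
\[
U_1=\frac{X_1}{\sqrt2},\qquad U_j=\frac q{\sqrt2}\big(X_j-\E[X_j|\Omega_j]\big)\quad(j\geq2),\qquad U=\sum_{j=1}^KU_j.
\]
The vector $U_1$ is $p$-admissible. For $j\geq2$, linear estimation gives
\[
\E\big|X_j-\E[X_j|\Omega_j]\big|^2\leq \frac{nP}{1+\omega P}=\frac{nP}q.
\]
So $(U_j,\Omega_j)$ is $(p+1)$-admissible by \eqref{eq:const}. Let $d_1=d(U_1;p)$, and let $d_j=d(U_j|\Omega_j;p+1)$ for $j\geq 2$.

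The vector $A_1$ differs from $U+Z$ by a function of $\Omega$. Lemma \ref{lem:sub} with $\theta=1$ therefore gives
\begin{align}
I(\mathbf X';A_1|\Omega)&=I(U;U+Z|\Omega)-I(U_1;U_1+Z)\nonumber\\
&\geq n\C\big(p+(K-1)(p+1)\big)-\sum_{j=1}^Kd_j-\big(n\C(p)-d_1\big)\nonumber\\
&=\frac n2\log K-\sum_{j=2}^Kd_j.\label{eq:logK}
\end{align}

It remains to compare $d_j$ with $\delta_j$. Put $g=\omega+q^2/2$. This quantity decreases with $P$ and equals $17/18$ at $P=6$, so $g\leq1$. Combining two observations of $X_j$ and using Lemma \ref{lem:mono}, we obtain
\[
I(X_j;\Omega_j)+I(U_j;U_j+Z|\Omega_j)=I(X_j;\sqrt g\,X_j+Z)\geq n\C(gP)-\delta_j.
\]
By \eqref{eq:const}, $1+gP=q(1+qP/2)$, so $\C(gP)=\C(\omega P)+\C(p+1)$. Thus
\begin{equation}
\label{eq:weakobs}
I(X_j;\Omega_j)-d_j\geq n\C(\omega P)-\delta_j,\qquad j\geq 2.
\end{equation}
Substituting \eqref{eq:logK} and \eqref{eq:weakobs} into \eqref{eq:chain} proves the lemma.
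\end{proof}

\subsection{Stage 2: Averaging the Receivers}

For $x\in\R^K$, write $s(x)=x_1+\cdots+x_K$.

\begin{Lemma}
\label{lem:avg}
Let $\overline Q(x)=a_0^2\,s(x)^2+\omega\big(|x|^2-s(x)^2/K\big)$. Then
\[
\frac1K\sum_{k=1}^KI(\mathbf X;O_k)\leq F(\overline Q).
\]
\end{Lemma}

\begin{proof}
The precision form of $O_k$ is
\begin{align*}
Q_k(x)&=\tfrac12\big(q\,s(x)-(q-1)x_k\big)^2+\tfrac12s(x)^2+\omega\big(|x|^2-x_k^2\big)\\
&=\tfrac12(q^2+1)\,s(x)^2-q(q-1)\,s(x)\,x_k+\omega|x|^2.
\end{align*}
The terms in $x_k^2$ cancel by \eqref{eq:const}. Moreover,
\[
\tfrac12(q^2+1)=1+\frac{2(P+1)}{P^2},\qquad q(q-1)-\omega=\frac{2(P+1)}{P^2}.
\]
It follows that $\frac1K\sum_kQ_k=\overline Q$.

Let $W_k$ be the noiseless part of $O_k$. For $t\in[0,\infty)^K$, consider observing all the vectors $\sqrt{t_k}\,W_k$ in independent standard Gaussian noises. This observation has precision form $\sum_kt_kQ_k$. Lemma \ref{lem:concave}, applied to $W=(W_1,\ldots,W_K)$, shows that $t\mapsto F(\sum_kt_kQ_k)$ is concave. Its value at $(1/K,\ldots,1/K)$ is therefore at least the average of its values at the $K$ unit vectors.
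\end{proof}

\subsection{Stage 3: Removing the Side Observations}

\begin{proof}[Proof of Theorem \ref{thm:floor}]
Let $L$ be a $(K-1)\times K$ matrix whose rows are orthonormal and orthogonal to $(1,\ldots,1)$. Then $\overline Q$ is the precision form of the pair
\[
\big(a_0S+Z,\ \sqrt\omega\,L\mathbf X+Z'\big).
\]
These two observations are conditionally independent given $\mathbf X$. Hence
\[
F(\overline Q)\leq I(S;a_0S+Z)+I(\mathbf X;\sqrt\omega\,L\mathbf X+Z').
\]
The vector $L\mathbf X$ has dimension $(K-1)n$. Since the inputs are independent and centered,
\[
\E|L\mathbf X|^2=\Big(1-\frac1K\Big)\sum_{j=1}^K\E|X_j|^2\leq(K-1)nP.
\]
Therefore
\[
F(\overline Q)\leq I(S;a_0S+Z)+(K-1)\,n\C(\omega P).
\]
We combine this with Lemmas \ref{lem:aux} and \ref{lem:avg}. The terms $(K-1)n\C(\omega P)$ cancel, and the theorem follows.
\end{proof}

\begin{Remark}
In Theorems \ref{thm:weak} and \ref{thm:strong}, the sum capacity is attained with $R_1=\cdots=R_K=\C(P)$. Since $R_j\leq\C(P)$ always holds, the same point maximizes $R_0+\sum_j\mu_jR_j$ whenever all $\mu_j\geq1$. The two theorems thus also identify the corner of the capacity region at which every interferer has full rate.
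\end{Remark}

\section{Conclusion}
\label{sec:conclusion}

We determined the sum capacity of the symmetric Gaussian many-to-one channel for $a\leq1$ when $P\geq3$, and for $a\geq a_0$ when $P\geq6$. Both results hold for any number of interferers and any power $P_0$. Unstructured Gaussian codes are optimal in the first range, and coset codes with rate splitting are optimal in the second. For $P\geq 6$, the only remaining gains are $1<a<a_0$. There the formula $\Rcc$ is correct to within $1/(2P)$ nats, but we have not proved that it is exact. Exactness for $P<3$, and for $a>1$ with $P<6$, is also left open, apart from the previously known cases.

\appendix

\section{Proofs for Section \ref{sec:weak}}

\subsection{Proof of Lemma \ref{lem:mono}}
\label{ap:mono}

\begin{proof}
For $t>0$, let $Y_t=U+\sqrt t\,Z$. Let $\psi_t$ be the conditional score of $Y_t$, that is, the gradient of the logarithm of its conditional density given $\Omega$, evaluated at $Y_t$. Define
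\[
r_t=\psi_t+\frac{Y_t}{p+t},\qquad \varepsilon(t)=\E|\psi_t|^2-\frac n{p+t}.
\]
We call $r_t$ the \emph{relative score}. Integration by parts gives $\E[\psi_t|\Omega]=0$ and $\E\langle\psi_t,Y_t\rangle=-n$. Hence $\E[r_t|\Omega]=0$ and
\begin{equation}
\label{eq:excess}
\varepsilon(t)=\E|r_t|^2+\frac{np-\E|U|^2}{(p+t)^2}\geq0.
\end{equation}
The deficit at SNR $1/t$ equals $\frac n2\log(2\pi e(p+t))-h(Y_t|\Omega)$. It lies between $0$ and $n\C(p/t)$, so it tends to zero as $t\to\infty$. By de Bruijn's identity \cite{Stam}, its derivative in $t$ is $-\varepsilon(t)/2$. Therefore, for $g>0$,
\begin{equation}
\label{eq:debruijn}
d(\sqrt g\,U|\Omega;gp)=\frac12\int_{1/g}^\infty\varepsilon(t)\,dt.
\end{equation}
The lemma follows from \eqref{eq:excess} and \eqref{eq:debruijn}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:sub}}
\label{ap:sub}

\begin{proof}
Put $m=K-1$ and $\kappa=1+m/2$. Let $\varepsilon_j$ be the function \eqref{eq:excess} for the pair $(U_j,\Omega_j)$ with power $p_j$. Let $\varepsilon$ be the same function for $(\sum_jU_j,\Omega)$ with power $\sum_jp_j$. We prove that
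\begin{equation}
\label{eq:goal}
\kappa\,\varepsilon\big(1+\kappa(t-1)\big)\leq\sum_{j=1}^K\varepsilon_j(t),\qquad t\geq1.
\end{equation}
Integrating over $t\in[1,\infty)$ and using \eqref{eq:debruijn} with $g=1$ then gives the lemma.

\smallskip
\noindent\textbf{Step 1:} We couple the noises. Fix $t\geq1$ and define
\[
W_j=\sqrt{\tfrac{t+1}2}\,Z_0+\sqrt{\tfrac{t-1}2}\,Z_j,\qquad W=\sqrt{\tfrac{t+1}2}\,Z_0+\sqrt{\tfrac{t-1}2}\,\sum_{j=1}^KZ_j.
\]
The entries of $W_j$ have variance $t$, and those of $W$ have variance $N=1+\kappa(t-1)$. Set
\[
V_j=U_j+W_j,\qquad V=\sum_{j=1}^KU_j+W,\qquad w_j=p_j+t,\qquad \sigma^2=\sum_{j=1}^Kp_j+N.
\]
Let $\psi_j$ and $\psi$ be the conditional scores of $V_j$ and $V$ given $\Omega$. The relative scores are $r_j=\psi_j+V_j/w_j$ and $r=\psi+V/\sigma^2$. The pairs $(U_j,\Omega_j)$ are independent, so conditioning $V_j$ on $\Omega$ is the same as conditioning it on $\Omega_j$.

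\smallskip
\noindent\textbf{Step 2:} We express $r$ through the $r_j$. Given $\Omega$, the vector $V-V_j$ is independent of $(U_j,W_j)$. The projection property of scores and Gaussian integration by parts give
\[
\E[\psi_j|V,\Omega]=\psi,\qquad \E[W_j|V,\Omega]=-t\psi,\qquad \E[W|V,\Omega]=-N\psi.
\]
Since $w_jr_j=(p_j+t)\psi_j+U_j+W_j$, we get
\[
\E[w_jr_j|V,\Omega]=p_j\psi+\E[U_j|V,\Omega].
\]
Now $\sum_j\E[U_j|V,\Omega]=V-\E[W|V,\Omega]=V+N\psi$. Summing over $j$ yields
\begin{equation}
\label{eq:proj}
\E\Big[\sum_{j=1}^Kw_jr_j\,\Big|\,V,\Omega\Big]=\sigma^2\psi+V=\sigma^2r.
\end{equation}

\noindent\textbf{Step 3:} We bound the correlations between the $r_j$. Let $e_j=\E|r_j|^2$ and $\beta=(t+1)/(2t)$. For fixed $\Omega$, the vector $\phi_j(W_j)=\E[r_j|W_j,\Omega]$ is a centered function of $W_j$. Since $U_j$ is independent of the noises,
\[
\E[r_j|Z_0,\Omega]=\E[\phi_j(W_j)|Z_0,\Omega].
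\]
Corresponding entries of $W_j$ and $Z_0$ have correlation $\sqrt\beta$. Conditioning on $Z_0$ therefore multiplies the squared norm of the degree-$i$ Hermite component of $\phi_j$ by $\beta^i$. There is no component of degree zero, so
\[
\E\big|\E[r_j|Z_0,\Omega]\big|^2\leq\beta\,\E|\phi_j(W_j)|^2\leq\beta e_j.
\]
For $i\neq j$, the vectors $r_i$ and $r_j$ are independent given $(Z_0,\Omega)$. Hence $\E\langle r_i,r_j\rangle\leq\beta\sqrt{e_ie_j}$. Put $w=\max_jw_j$ and
\[
\Lambda=(1-\beta)w^2+\beta\sum_{j=1}^Kw_j^2.
\]
By \eqref{eq:proj}, Jensen's inequality and the Cauchy--Schwarz inequality,
\[
\sigma^4\,\E|r|^2\leq(1-\beta)\sum_jw_j^2e_j+\beta\Big(\sum_jw_j\sqrt{e_j}\Big)^2\leq\Lambda\sum_je_j.
\]
Let $\Delta_j=np_j-\E|U_j|^2\geq0$. The $U_j$ are independent and centered, so $n\sum_jp_j-\E|\sum_jU_j|^2=\sum_j\Delta_j$. Using \eqref{eq:excess} and $\Lambda\geq w_j^2$, we obtain
\[
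\sigma^4\varepsilon(N)=\sigma^4\,\E|r|^2+\sum_j\Delta_j\leq\Lambda\sum_j\Big(e_j+\frac{\Delta_j}{w_j^2}\Big)=\Lambda\sum_j\varepsilon_j(t).
\]
Thus \eqref{eq:goal} follows once we show that $\sqrt{\kappa\Lambda}\leq\sigma^2$.

\smallskip
\noindent\textbf{Step 4:} We verify this last inequality. Write $\bar p=p+\theta$ and $y=1/t\in(0,1]$. Then $w=\bar p+t$, $\beta=(1+y)/2$, and
\[
\Lambda=\Big(\kappa+\frac{my}2\Big)w^2-\theta\beta(2w-1),\qquad \sigma^2=\kappa w+\frac m2(\bar p-1)-\theta.
\]
By the inequality of arithmetic and geometric means, and since $yw=y\bar p+1$,
\[
\sqrt{\kappa\Lambda}\leq\frac12\Big(\kappa w+\frac\Lambda w\Big)=\kappa w+\frac m4(y\bar p+1)-\theta\beta\Big(1-\frac1{2w}\Big).
\]
It is therefore enough to check that
\begin{equation}
\label{eq:final}
\frac m4\big((2-y)\bar p-3\big)\geq\theta\Big[1-\beta\Big(1-\frac1{2w}\Big)\Big].
\end{equation}
If $\theta=0$, this holds because $\bar p\geq3$ and $y\leq1$. If $\theta=1$, then $\bar p\geq4$ and $w\geq5$. The left side of \eqref{eq:final} is then at least $\frac54-y$, and the right side is at most $1-\frac9{20}(1+y)$. The difference between these two quantities is $\frac7{10}-\frac{11}{20}y>0$. This proves \eqref{eq:final} and completes the proof.
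\end{proof}

\end{document}
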